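\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\htop}{h_{\rm top}}
\newcommand{\hloc}{h_{\rm loc}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}

\title{A short proof that interval maps with large entropy\\ have maximal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzzi and Ruette proved that a $C^1$ interval map whose topological entropy
exceeds the entropy of its critical set plus its local entropy has a finite,
non-zero number of ergodic measures of maximal entropy, and only one if it is
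transitive. We give a short proof, which uses neither the Markov diagram, nor
the recurrence theory of countable Markov shifts, nor Lyapunov exponents. It
applies to all continuous interval maps satisfying the same inequality.
\end{abstract}

\section{Introduction}

Consider a continuous self-map $f$ of a compact metric space $(X,d)$. Write
$B(x,n,\epsilon)$ for the set of $y$ such that $d(f^kx,f^ky)\le\epsilon$
whenever $0\le k<n$, and $r(\epsilon,n,Y)$ for the least number of these
$(\epsilon,n)$-balls needed to cover a set $Y$. The entropy of $Y$ is
$$
\htop(Y,f)=\lim_{\epsilon\to0}\htop(Y,f,\epsilon),\quad\text{where}\quad
\htop(Y,f,\epsilon)=\limsup_{n\to\infty}\frac1n\log r(\epsilon,n,Y)
$$
(we take it to be $0$ if $Y$ is empty), and $\htop(f)=\htop(X,f)$. All our
measures are invariant Borel probability measures. For an ergodic measure $\mu$
and any $0<\lambda<1$, Katok's formula \cite{Katok} reads
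$$
h(\mu,f)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log
\inf_{\mu(Y)\ge\lambda}r(\epsilon,n,Y).
$$
By the variational principle, $\htop(f)$ is the supremum of $h(\mu,f)$ over the
ergodic measures. A measure is {\em maximal} if its entropy equals $\htop(f)$.
When $\htop(f)$ is finite, almost every ergodic component of a maximal measure
is maximal (see \cite{Walters} for these facts).

\medbreak
From now on $X=[0,1]$. Maximal measures exist for piecewise monotonic maps
\cite{Hofbauer} and for $C^\infty$ maps \cite{Newhouse}, but no finite order of
differentiability guarantees them \cite{Buzzi,Ruette}. The criterion of Buzzi
and Ruette \cite{BR} involves two quantities. One, which goes back to Bowen
\cite{Bowen} and Misiurewicz \cite{Misiurewicz}, is the entropy that remains at
arbitrarily small scales.

\medbreak\noindent
{\bf Definition }{\it The local entropy is
$\hloc(f)=\lim_{\epsilon\to0}\hloc(f,\epsilon)$, with
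$$
\hloc(f,\epsilon)=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log
\sup_x r(\rho,n,B(x,n,\epsilon)).
$$}

The other is the entropy of the critical set $C(f)$, made of the points near
which $f$ is not monotonic. Monotonicity is meant here in the strict sense, as
it is in \cite[Lemma~1]{BR}. We shall need slightly less.

\medbreak\noindent
{\bf Definition }{\it A cutting set is a closed set $C\subset[0,1]$, containing
$0$ and $1$, such that $f$ is monotonic, not necessarily strictly, on each
connected component of $[0,1]\setminus C$.}

\medbreak
The set $C(f)\cup\{0,1\}$ is a cutting set with the same entropy as $C(f)$. Any
closed subset of $[0,1]$ containing a cutting set is again one. We prove:

\medbreak\noindent
{\bf Theorem~\ref{theo:main}\ }{\it
Suppose that $f\colon[0,1]\to[0,1]$ is continuous and that
$$\htop(f)>\htop(C,f)+\hloc(f),$$
where $C$ is the critical set or any cutting set. Then $f$ has at least one,
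and only finitely many, ergodic maximal measures. If $f$ is also transitive, it
has exactly one maximal measure.}

\medbreak
For $f$ of class $C^1$ and $C=C(f)$, this is the main theorem of \cite{BR}. The
proof given there transfers the problem to a variant of Hofbauer's Markov
diagram by means of the isomorphism theorem of \cite{Buzzi}. It then uses the
theorems of Gurevich \cite{Gur1,Gur2} and Gurevich--Savchenko \cite{GS} to get
measures escaping to infinity in the diagram, and Ruelle's inequality to show
that they escape to its high levels. A count of orbits ends the argument.
Burguet \cite{Burguet} later obtained existence and finiteness for $C^r$ maps,
$r>1$, under the sharp condition $\htop(f)>\log\|f'\|_\infty/r$, again through
the diagram and an isomorphism theorem. The recent work \cite{DL} on $C^\infty$
maps rests on Yomdin's theory. Neither covers the $C^1$ case.

Of the steps listed above we keep only the count of orbits. Call a time {\em
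free} for an orbit if it lies in no long stretch during which the orbit shadows
that of a point of $C$. The count shows that free times have a definite
frequency for ergodic measures of large entropy. The point is that a stretch
may extend on {\em both} sides of the time considered. Absence of shadowing in
the past yields an interval which pulls back monotonically along the whole
backward orbit; this replaces the isomorphism theorem. Absence of shadowing in
the future forces this interval to be long, hence to belong to a finite list;
this replaces Ruelle's inequality and makes smoothness unnecessary. The returns
to one such interval form a full shift, on which a single convexity inequality
gives both existence and uniqueness.

\medbreak\noindent
{\it Remark.} Several ideas are borrowed, although we prove what we need. That
images of cylinders are cut only by critical orbits is the basis of Hofbauer's
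method \cite{Hofbauer}, and bounding entropy by shadowing is due to Buzzi
\cite{Buzzi}. Lemma~\ref{lem:count} is a shortened form of the count in
\cite[Theorem~6]{BR}, and the first half of Lemma~\ref{lem:transitive} follows
\cite[Lemma~4]{BR}. For induced Markov maps viewed as first return maps of an
extension, see \cite{Bruin,Dobbs}. The weights in Proposition~\ref{prop:gibbs}
are the classical ones, see \cite{Gur2} and \cite[Theorem~5.1]{PV}. The word
``free'' is taken from \cite{BC}.

\subsection*{Outline of the paper}
Section~\ref{sec:background} lists the textbook facts that we use.
Section~\ref{sec:induced} defines induced maps with full branches and finds
their maximal measures. Section~\ref{sec:shadowing} shows that finitely many of
these induced maps account for all ergodic measures of large entropy. The
theorem follows in Section~\ref{sec:main}.

\section{Background on entropy and return maps}\label{sec:background}

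\subsection{Entropy of subsets}

\begin{lemma}\label{lem:sets}
Let $f\colon[0,1]\to[0,1]$ be continuous and $Y,Y'\subset[0,1]$.
\begin{enumerate}
\item $\htop(Y\cup Y',f)=\max(\htop(Y,f),\htop(Y',f))$ and
$\htop(f^{-1}Y,f)\le\htop(Y,f)=\htop(fY,f)$.
\item $\htop(Y,f)\le\htop(Y,f,\epsilon)+\hloc(f,\epsilon)$ for all
$\epsilon>0$. In particular $\htop(f)$ is finite if $\hloc(f)$ is.
\item If $Y$ is an interval on which all iterates of $f$ are monotonic, then
$\htop(Y,f)=0$.
\item If $\mu$ is ergodic, $Y$ is Borel and $\mu(Y)>0$, then
$h(\mu,f)\le\htop(Y,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim on unions is clear. The one on images follows from
$r(\epsilon,n,fY)\le r(\epsilon,n+1,Y)$ and
$r(2\epsilon,n+1,Y)\le\lceil1/\epsilon\rceil\,r(\epsilon,n,fY)$, and it implies
the one on preimages. For (ii), use
$r(\rho,n,Y)\le r(\epsilon,n,Y)\sup_x r(\rho,n,B(x,n,\epsilon))$ and
$r(\epsilon,n,Y)\le\lceil1/\epsilon\rceil^n$. For (iii), divide $[0,1]$ into
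$m$ equal intervals. Their preimages under one iterate cut $Y$ in fewer than
$m$ places, so $r(1/m,n,Y)\le nm$. Katok's formula gives (iv).
\end{proof}

\subsection{Return maps and Bernoulli measures}

Let $\hat X$ be the space of two-sided orbits $\bx=(x_n)_{n\in\Z}$,
$x_{n+1}=f(x_n)$, and let $\sigma$ be the left shift on $\hat X$. The map
$\bx\mapsto x_0$ identifies the invariant measures of $\sigma$ with those of
$f$, preserving entropy and ergodicity. We use one letter for both measures.

\begin{theorem}[Kac \cite{Kac}, Abramov \cite{Abramov}]\label{theo:KA}
Let $A\subset\hat X$ be a Borel set, with first return time $\tau_A$ and first
return map $\sigma_A$. Then $\mu\mapsto\mu_A=\mu(\,\cdot\,\cap A)/\mu(A)$ is a
bijection from the ergodic measures of $\sigma$ with $\mu(A)>0$ onto the
ergodic measures of $\sigma_A$ for which $\tau_A$ is integrable, and
$$
\int\tau_A\,d\mu_A=\frac1{\mu(A)},\qquad
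h(\mu_A,\sigma_A)=\frac{h(\mu,\sigma)}{\mu(A)}.
$$
\end{theorem}

Let $\cJ$ be a countable alphabet and $S$ the shift on $\cJ^\Z$. If an
$S$-invariant measure $\nu$ has one-symbol distribution $p$, and if
$H(p)=-\sum_Jp_J\log p_J$ is finite, then
\begin{equation}\label{eq:bernoulli}
h(\nu,S)\le H(p),\quad\text{with equality if and only if }\nu=p^\Z .
\end{equation}
Indeed, $h(\nu,S)$ is the conditional entropy of one symbol given all the
previous ones.

\section{The induced map}\label{sec:induced}

In this section $f$ is a continuous interval map whose entropy $h=\htop(f)$ is
positive and finite, and $C$ is any cutting set.

\subsection{Cylinders and full times}

Let $\cP$ be the set of components of $[0,1]\setminus C$, and put
$C_n=\bigcup_{k=0}^nf^{-k}C$. For $x\notin C_n$, the {\em cylinder} $Z_n(x)$ of
order $n$ is the set of $y$ such that $f^ky$ and $f^kx$ lie in the same element
of $\cP$ for $0\le k\le n$. By induction on $n$, it is an open interval on
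which $f,\dots,f^{n+1}$ are monotonic. Hence it is the component of $x$ in
$[0,1]\setminus C_n$. For $x\notin C_{n+m}$ we have
\begin{equation}\label{eq:cyl}
Z_{n+m}(x)=Z_n(x)\cap f^{-n}Z_m(f^nx),\quad\text{so}\quad
f^nZ_{n+m}(x)=f^nZ_n(x)\cap Z_m(f^nx).
\end{equation}
Say that $n\ge0$ is {\em full} for $x$ if $x\notin C_n$ and
$f^nZ_n(x)=Z_0(f^nx)$. It is then full for every point of $Z_n(x)$.

\begin{lemma}\label{lem:full}
If $n+m$ is full for $x$, then $m$ is full for $f^nx$. The converse holds if
$n$ is full for $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:cyl},
$f^{n+m}Z_{n+m}(x)\subset f^mZ_m(f^nx)\subset Z_0(f^{n+m}x)$, and the first
inclusion is an equality if $n$ is full for $x$.
\end{proof}

For $U\in\cP$, define the Borel sets
$$
G=\{\bx\in\hat X\mid n\text{ is full for }x_{-n}\text{ for all }n\ge0\},
\qquad G_U=\{\bx\in G\mid x_0\in U\}.
$$
By Lemma~\ref{lem:full}, it suffices to check the condition defining $G$ for
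infinitely many $n$. The same lemma shows that, for $\bx\in G$ and $n\ge0$,
\begin{equation}\label{eq:return}
\sigma^n\bx\in G\iff n\text{ is full for }x_0 .
\end{equation}

\subsection{Coding by a full shift}

Fix $U\in\cP$. For $x\in U$, let $\tau(x)$ be the least $n\ge1$ which is full
for $x$ and satisfies $f^nx\in U$, if there is one, and let
$F(x)=f^{\tau(x)}(x)$. By \eqref{eq:return}, $\tau(x_0)$ is the first return
time of $\bx\in G_U$ to $G_U$.

The function $\tau$ is constant on each interval $Z_{\tau(x)}(x)$. Hence these
intervals form a countable family $\cJ$ of disjoint subintervals of $U$. Let
$\tau_J$ be the value of $\tau$ on $J\in\cJ$. As $F$ maps each $J$ onto $U$,
the set
$$
[J_0\dots J_k]=\{x\mid F^ix\in J_i\text{ for }0\le i\le k\}
$$
is never empty. By \eqref{eq:cyl}, it is a cylinder of order
$\tau_{J_0}+\dots+\tau_{J_k}$.

\begin{lemma}\label{lem:point}
The set $[\omega]=\bigcap_{k\ge0}[\omega_0\dots\omega_k]$ is a single point for
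all $\omega\in\cJ^\N$ outside a countable set $E$.
\end{lemma}

\begin{proof}
The sets $[\omega]$ are disjoint intervals, so only countably many have
positive length. If $[\omega]$ is empty, the nested open intervals
$[\omega_0\dots\omega_k]$ have a common endpoint from some $k_0$ on. Distinct
words of equal length give disjoint intervals, so $\omega$ is then determined
by $\omega_0\dots\omega_{k_0}$ and a choice of left or right endpoint.
\end{proof}

Let $\Omega$ be the set of $\omega\in\cJ^\Z$ with no tail
$\omega_j\omega_{j+1}\dots$ in $E$. For $\omega\in\Omega$, the points $y_j$
given by $\{y_j\}=[\omega_j\omega_{j+1}\dots]$ satisfy $F(y_j)=y_{j+1}$.
Inserting the intermediate iterates of $f$, we get a two-sided orbit
$\pi(\omega)$ which is at $y_0$ at time $0$. It belongs to $G_U$ by
Lemma~\ref{lem:full}. The map $\pi\colon\Omega\to G_U$ is a Borel injection,
and $\pi\circ S=\sigma_{G_U}\circ\pi$.

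\begin{lemma}\label{lem:coding}
\leavevmode
\begin{enumerate}
\item If $\mu$ is ergodic, $h(\mu,f)>0$ and $\mu(G_U)>0$, then
$\mu_{G_U}=\pi_*\nu$ for an $S$-invariant measure $\nu$ on $\Omega$.
\item Let $p$ be a probability vector on $\cJ$, not concentrated on one symbol,
with $H(p)$ and $\sum p_J\tau_J$ finite. Then $f$ has an ergodic measure of
entropy $H(p)/\sum p_J\tau_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Almost every $\bx\in G_U$ visits $G_U$ at a two-sided sequence of
successive times $t_j$, with $t_0=0$. Let $\omega_j\in\cJ$ contain $x_{t_j}$,
so that $x_{t_j}\in[\omega_j\omega_{j+1}\dots]$. By
Lemma~\ref{lem:sets}(iii)--(iv), the countable union
$\bigcup_{\omega'\in E}[\omega']$ has measure zero, so almost every orbit
avoids it. Then $\omega\in\Omega$ and $\bx=\pi(\omega)$.

(ii) The measure $p^\N$ has no atom, so $p^\Z(\Omega)=1$. Apply
Theorem~\ref{theo:KA} to $\pi_*(p^\Z)$.
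\end{proof}

\subsection{Maximal and almost maximal measures}

\begin{proposition}\label{prop:gibbs}
Put $q_J=e^{-h\tau_J}$ for $J\in\cJ$.
\begin{enumerate}
\item If $\mu$ is an ergodic maximal measure with $\mu(G_U)>0$, then $q$ is a
probability vector and $\mu_{G_U}=\pi_*(q^\Z)$. In particular there is at most
one such $\mu$.
\item If there are ergodic measures $\mu_k$ with $h(\mu_k,f)\to h$ and
$\mu_k(G_U)\ge\eta>0$, then $f$ has an ergodic maximal measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $q_J$ is less than $1$. Take a finite subset of $\cJ$ with at least two
elements, let $Q$ be the sum of the $q_J$ over it, and set $p_J=q_J/Q$ on it
and $p_J=0$ elsewhere. Lemma~\ref{lem:coding}(ii) gives a measure of entropy
$h+(\log Q)/\sum p_J\tau_J$, so $Q\le1$. Therefore $\sum_{J\in\cJ}q_J\le1$.

Now let $\mu,\nu$ be as in Lemma~\ref{lem:coding}(i), and let $p$ be the
one-symbol distribution of $\nu$. By Theorem~\ref{theo:KA},
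$\sum p_J\tau_J=1/\mu(G_U)$ and $h(\nu,S)=h(\mu,f)/\mu(G_U)$. The function
$\psi(t)=t\log t-t+1$ is continuous and non-negative on $[0,+\infty)$, and it
vanishes only at $1$. We have
$$
0\le q_J\psi(p_J/q_J)=p_J\log p_J+hp_J\tau_J-p_J+q_J .
$$
Summing over $J$, we see that $H(p)$ is finite and, by \eqref{eq:bernoulli},
that
\begin{equation}\label{eq:gibbs}
\Big(1-\sum_Jq_J\Big)+\sum_Jq_J\psi(p_J/q_J)
=\frac h{\mu(G_U)}-H(p)\le\frac{h-h(\mu,f)}{\mu(G_U)} .
\end{equation}
All the terms on the left are non-negative.

In case (i) the right side is zero. Hence $p=q$ and $h(\nu,S)=H(p)$, so
$\nu=q^\Z$. This determines $\mu$ by Theorem~\ref{theo:KA}.

In case (ii) the right side tends to zero along the sequence $\mu_k$. Hence
$\sum q_J=1$, and the corresponding vectors $p^{(k)}$ converge to $q$
coordinatewise. Fatou's lemma gives $\sum q_J\tau_J\le1/\eta$. Since
$H(q)=h\sum q_J\tau_J$, Lemma~\ref{lem:coding}(ii) provides an ergodic measure
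of entropy $h$.
\end{proof}

Recall that $f$ is {\em transitive} if, for all non-empty open sets $U$ and
$V$, some $f^kU$ with $k\ge1$ meets $V$.

\begin{lemma}\label{lem:transitive}
Suppose that $f$ is transitive and $\htop(C,f)<h$. If $\mu,\mu'$ are ergodic
maximal measures with $\mu(G_U)>0$ and $\mu'(G_V)>0$ for some $U,V\in\cP$, then
$\mu=\mu'$.
\end{lemma}

\begin{proof}
We first find a point of $U$ which is in $V$ at a positive full time. Some
$f^\ell U$, $\ell\ge1$, meets $U$, so $\bigcup_{k\ge0}f^kU$ is a union of
$\ell$ intervals. Being dense, it misses only finitely many points. By
Lemma~\ref{lem:sets}, countable sets and the sets $f^mC$ are $\mu'$-null. Thus
$\mu'$-almost every point is of the form $f^kx$ with $x\in U\setminus C_k$ and,
as there are only countably many cylinders, is interior to the interval
$f^kZ_k(x)$. By Lemma~\ref{lem:coding}(i) for $V$, we can choose $\by\in G_V$
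in the image of the coding map so that $y_0=f^kx$ is such a point. Then $\by$
returns infinitely often to $G_V$, and the intervals $Z_n(y_0)$ shrink to
$y_0$. For a large return time $n$ we thus have $Z_n(y_0)\subset f^kZ_k(x)$,
and \eqref{eq:cyl} gives $f^{k+n}Z_{k+n}(x)=f^nZ_n(y_0)=V$, as required.

By symmetry, some $v\in V$ is in $U$ at a positive full time. Put $a=k+n$ and
choose $u\in Z_a(x)$ with $f^au=v$. By Lemma~\ref{lem:full}, $u$ has a full
time $b>a$ with $f^bu\in U$, and $b=\tau(u)+\tau(Fu)+\dots+\tau(F^ju)$ for some
$j$. Hence $Z_b(u)$ is of the form $[J_0\dots J_j]$. By
Proposition~\ref{prop:gibbs}(i), the set $\{\bx\in G_U\mid x_0\in Z_b(u)\}$ has
positive $\mu$-measure. By \eqref{eq:return}, $\sigma^a$ maps it into $G_V$.
So $\mu(G_V)>0$, and Proposition~\ref{prop:gibbs}(i) for $V$ gives $\mu=\mu'$.
\end{proof}

\section{Entropy and shadowing of the critical set}\label{sec:shadowing}

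We now show that, for a suitable cutting set, each ergodic measure of large
entropy gives a definite mass to one of finitely many sets $G_U$.

\begin{theorem}\label{theo:finite}
Let $f\colon[0,1]\to[0,1]$ be continuous, and let $C$ be a cutting set with
$\htop(C,f)+\hloc(f)<\htop(f)$. There exist a cutting set $C'$ with
$\htop(C',f)=\htop(C,f)$, a finite family $\mathcal U$ of components of
$[0,1]\setminus C'$, and numbers $\eta>0$ and $h_0<\htop(f)$, such that every
ergodic measure $\mu$ with $h(\mu,f)>h_0$ satisfies
$$
\max_{U\in\mathcal U}\mu(G_U)\ge\eta,
$$
the sets $G_U$ being defined with respect to $C'$.
\end{theorem}

We begin by fixing the constants. Choose $s>\htop(C,f)$ and $\delta>0$ with
$s+\hloc(f,4\delta)<\htop(f)$. Add finitely many points to $C$, which does not
change its entropy, so that all components of $[0,1]\setminus C$ have length at
most $\delta$. Below, $C_n$ and $Z_n$ refer to this enlarged set. There is
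$K\ge1$ such that
\begin{equation}\label{eq:K}
r(\delta,m,C)\le Ke^{sm}\quad\text{for all }m\ge1 .
\end{equation}
Choose an integer $N\ge3$ so large that, with $\theta=3/N$,
$$
h_0:=s+\theta\log(eK/\theta)+\hloc(f,4\delta)<\htop(f).
$$
Finally, choose $\epsilon>0$ such that $|x-y|\le\epsilon$ implies
$|f^kx-f^ky|\le\delta$ for $0\le k\le2N$.

A finite interval of integers $[a,b]$ is a {\em block} of $\bx\in\hat X$ if
there is $c\in C$ such that
$$
|x_{a+k}-f^kc|\le\delta\quad\text{for }0\le k\le b-a .
$$
Every singleton is a block, and so is every initial segment of a block. A block
is {\em long} if it has at least $N$ elements. An integer is {\em free} for
$\bx$ if it belongs to no long block.

\begin{lemma}\label{lem:count}
If $\mu$ is ergodic and $h(\mu,f)>h_0$, then
$\mu\{\bx\mid 0\text{ is free for }\bx\}\ge1/N$.
\end{lemma}

\begin{proof}
Suppose that this measure is less than $1/N$. Let $B_L$ be the set of $\bx$ for
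which $0$ lies in no long block with at most $L$ elements, and fix $L$ so large
that $\mu(B_L)<1/N$. By the ergodic theorem, for almost every $\bx$ and all
large $n$, at most $n/N-2L$ integers $i\in[0,n)$ satisfy $\sigma^i\bx\in B_L$.
So the long blocks contained in $[0,n)$ cover all of it except at most $n/N$
integers.

Take a minimal family of these blocks with the same union. No integer lies in
three of its members, so it has at most $2n/N$ members. Whenever two of them
overlap, stop the earlier one just before the later one begins. Then add the
uncovered integers as singletons. We obtain:
\begin{equation}\label{eq:partition}
[0,n)\text{ is a disjoint union of at most }\theta n\text{ blocks.}
\end{equation}
This is a closed condition on $x_0$ alone. Hence, for some $n_0$, the set $Y$
of points $x_0$ satisfying \eqref{eq:partition} for all $n\ge n_0$ has positive
measure.

For each $m$, fix a cover of $C$ by $(\delta,m)$-balls as in \eqref{eq:K}.
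Given $x_0\in Y$ and $n\ge n_0$, record a partition \eqref{eq:partition} and,
for each of its blocks, with $m$ elements say, a ball of the $m$-th cover
containing the corresponding point $c$. Two points with the same record stay
within $4\delta$ of each other at all times in $[0,n)$. As $K/\theta\ge1$ and
$(1+\theta)^n\le e^{\theta n}$,
$$
r(4\delta,n,Y)\le\sum_{j\le\theta n}\binom njK^je^{sn}
\le e^{sn}\Big(\frac K\theta\Big)^{\theta n}\sum_{j=0}^n\binom nj\theta^j
\le e^{sn}\Big(\frac{eK}\theta\Big)^{\theta n}.
$$
Lemma~\ref{lem:sets}(iv) and (ii) give $h(\mu,f)\le\htop(Y,f)\le h_0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:free}
If $N$ is free for $\bx$, then $x_i\notin C$ for all $i\le N$, the interval
$Z_N(x_0)$ is longer than $\epsilon$, and $f^nZ_{N+n}(x_{-n})=Z_N(x_0)$ for all
$n\ge0$.
\end{lemma}

\begin{proof}
The intervals $[i,2N]$, $i\le N$, and $[-n,N]$, $n\ge1$, contain $N$ and have
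more than $N$ elements. So none of them is a block.

If $x_i\in C$ with $i\le N$, then $[i,2N]$ is a block, with $c=x_i$. This
proves the first claim.

An endpoint $z$ of $Z_N(x_0)$ satisfies $f^iz\in C$ for some $0\le i\le N$. If
$|z-x_0|\le\epsilon$, then $[i,2N]$ is a block, with $c=f^iz$. This proves the
second claim.

Let $n\ge1$, $A=Z_0(x_{-n})$ and $W=Z_{N+n-1}(x_{-n+1})$. The intervals $W$ and
$fA$ both contain $x_{-n+1}$. If $W\not\subset fA$, then $W$ contains an
endpoint of $fA$. Since $f$ is monotonic on $\overline A$, this endpoint is
$f(c)$ for an endpoint $c\in C$ of $A$. Then $|c-x_{-n}|\le\delta$, and $f^kc$
lies in the same component of $[0,1]\setminus C$ as $x_{-n+k}$ for
$1\le k\le N+n$. So $[-n,N]$ is a block, which is excluded. Therefore
$W\subset fA$, and \eqref{eq:cyl} gives
$fZ_{N+n}(x_{-n})=Z_{N+n-1}(x_{-n+1})$. The third claim follows by induction.
\end{proof}

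\begin{proof}[Proof of Theorem~\ref{theo:finite}]
Let $C'=C_N$. It is a cutting set, with the same entropy as $C$ by
Lemma~\ref{lem:sets}(i), and its cylinders of order $n$ are the intervals
$Z_{N+n}(x)$. Let $\mathcal U$ be the family of components of
$[0,1]\setminus C'$ longer than $\epsilon$, so that
$\#\mathcal U\le1/\epsilon$. Lemma~\ref{lem:free} says that
$\bx\in\bigcup_{U\in\mathcal U}G_U$ whenever $N$ is free for $\bx$. By
Lemma~\ref{lem:count} and the invariance of $\mu$, this event has measure at
least $1/N$. So $\eta=\epsilon/N$ is suitable.
\end{proof}

\section{Existence, finiteness and uniqueness of maximal measures}
\label{sec:main}

\begin{theorem}\label{theo:main}
Suppose that $f\colon[0,1]\to[0,1]$ is continuous and that
$$\htop(f)>\htop(C,f)+\hloc(f),$$
where $C$ is the critical set or any cutting set. Then $f$ has at least one,
and only finitely many, ergodic maximal measures. If $f$ is also transitive, it
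has exactly one maximal measure.
\end{theorem}

\begin{proof}
After adding $0$ and $1$ if necessary, $C$ is a cutting set. The hypothesis
forces $\htop(f)>0$ and $\hloc(f)<+\infty$, so $\htop(f)$ is finite by
Lemma~\ref{lem:sets}(ii). Take $C'$, $\mathcal U$ and $\eta$ from
Theorem~\ref{theo:finite}, and apply Section~\ref{sec:induced} to $C'$.

The variational principle gives ergodic measures $\mu_k$ with
$h(\mu_k,f)\to\htop(f)$. As $\mathcal U$ is finite, some $U\in\mathcal U$
satisfies $\mu_k(G_U)\ge\eta$ for infinitely many $k$. By
Proposition~\ref{prop:gibbs}(ii), an ergodic maximal measure exists.

Every ergodic maximal measure gives positive mass to some $G_U$ with
$U\in\mathcal U$. By Proposition~\ref{prop:gibbs}(i), there are at most
$\#\mathcal U$ such measures.

If $f$ is transitive, they all coincide by Lemma~\ref{lem:transitive}. By
ergodic decomposition, there is then no other maximal measure.
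\end{proof}

\end{document}
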